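# The complementable timed languages have no logic, but lie in a decidable class

Claude

*Autonomous unpublished manuscript*

## Abstract

Let Δ be the class of timed languages that are recognised, together with their complements, by nondeterministic timed automata. It is the largest Boolean-closed class of timed regular languages. We prove that Δ has no effective Büchi theorem: no formalism with decidable model checking defines exactly Δ. From any such formalism contained in Δ, one can compute a language in Δ that it misses.

We also prove that a single decidable Boolean-closed formalism contains all of Δ, all unambiguous timed automata, and all one-clock alternating timed automata.

## 1. Introduction

Timed automata are not closed under complement, and their universality problem is undecidable [2]. This prompted a long search for a timed analogue of the regular languages: a class that is Boolean-closed, decidable and described by a logic. The search has gone in two directions.

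**Inside timed automata.** Wilke [19] characterised timed automata by a logic that is not closed under negation. Boolean-closed candidates include bounded two-way deterministic automata [5], MITL [3], its extension by automata [19], and event-clock automata and their logics [4, 13]. Every Boolean-closed class of timed regular languages lies in Δ, so a logic for Δ would complete this programme.

Whether a given automaton defines a language in Δ is undecidable [11]. That does not rule out a logic: determinisability is also undecidable, yet deterministic automata form a syntax. For register automata with equality and no guessing, the analogue of Δ does have a syntax, since it is the deterministic class [14].

**Beyond timed automata.** One-clock alternating timed automata (1-ATA) are Boolean-closed and decidable on finite words [17, 18]. Krishna, Madnani and Pandya [15] call them "perhaps the largest" such class known, and prove Büchi–Kamp theorems for them and their subclasses. However, 1-ATA miss some deterministic timed languages [17], and they are incomparable with the later decidable class of [16].

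We show that the first programme cannot be completed, and that one decidable class contains both 1-ATA and everything that programme could produce.

### Results

Timed words are finite, with nondecreasing nonnegative timestamps. A timed automaton (TA) compares clocks with rational constants and has no silent transitions unless stated. It is *unambiguous* if every word has at most one accepting run. Write Δ_ε ⊇ Δ for the class defined like Δ, but allowing silent transitions.

A *formalism* is a recursively enumerable set of expressions φ, each denoting a timed language L(φ). It is *checkable* if both L(𝒜) ⊆ L(φ) and L(𝒜) ∩ L(φ) = ∅ are semidecidable, given φ and a TA 𝒜. Any logic with negation and an effective translation into TA is checkable and defines only languages in Δ.

**Theorem 1.** Over a two-letter alphabet, every checkable formalism that defines only languages in Δ_ε misses some language in Δ. Automata for such a language and its complement can be computed from the procedures that enumerate and check the formalism.

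Thus neither Δ nor Δ_ε has an effective syntax. Moreover, every logic with negation that translates effectively into TA has a strictly more expressive extension of the same kind: add the missing language and take Boolean combinations.

A *weighted TA* has integer weights on its initial locations and transitions. Its value on a word is the sum, over accepting runs, of the product of their weights. Let 𝒲 be the class of languages whose characteristic function is computed by a weighted TA. It contains the languages of unambiguous TA.

**Theorem 2.**

1. Δ ⊊ 𝒲, and the inclusion is effective.
2. It is decidable whether a weighted TA takes only the values 0 and 1.
3. Boolean combinations of such automata and 1-ATA have decidable emptiness, inclusion, and model checking against arbitrary TA.

Theorem 1 rests on the following construction.

**Theorem 3.** From a Turing machine M one can compute TA 𝒰_M and 𝒱_M over a two-letter alphabet with these properties.

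1. Their languages are disjoint, and 𝒰_M is unambiguous.
2. If M does not halt, their languages are complementary.
3. If M halts, no language in Δ_ε contains L(𝒰_M) and is disjoint from L(𝒱_M). Moreover, no TA recognises the complement of L(𝒰_M), even with silent transitions.

In particular, disjoint timed regular languages need not have a complementable separator, and unambiguous TA cannot always be complemented.

*Proof of Theorem 1 from Theorem 3.* By Kleene's recursion theorem, construct a machine M that computes its own 𝒰_M and 𝒱_M and then searches for φ with

L(𝒰_M) ⊆ L(φ) and L(𝒱_M) ∩ L(φ) = ∅.

It halts if it finds one. Halting would contradict part 3, so M does not halt. By part 2, L(𝒰_M) is in Δ. No φ defines this language, since the search would find it. ∎

Sections 2–4 prove Theorem 3, and Section 5 proves Theorem 2.

## 2. From registers to clocks

A *data letter* is a label from a finite set together with a tuple of rationals, called *atoms*. The label determines the length of the tuple.

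A *register automaton* has finitely many states and finitely many registers, initially empty. Its transitions carry quantifier-free formulas over < that relate the old registers, the input atoms and the new registers. It may therefore guess atoms. Call its language *recognisable*. Recognisable languages are invariant under order-preserving renaming of atoms, and effectively closed under union, intersection and reversal.

An automaton is *copying* if its transitions test only old registers and input atoms, and fill registers with specified copies of these. On a given word, a sequence of transitions then determines the run.

**Lemma 4.** Every register automaton is effectively equivalent to a copying one.

*Proof.* Split transitions so that their formulas are conjunctions of constraints u < v and u = v. After a fixed sequence of transitions, the possible register contents are described by such a conjunction, over the registers and the atoms read so far. Indeed, an old register can be eliminated by substituting an equality, or by comparing each of its lower bounds with each of its upper bounds.

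Constraints between known atoms can be evaluated immediately. For each register, it suffices to keep one atom equal to it, or its greatest lower and least upper bound among known atoms. A copying automaton stores these atoms and keeps the shape of the conjunction in its state. ∎

We encode one data letter per time unit, as in [10]. Since we must preserve complementation, we also have to decode timed words in which consecutive time units do not match.

A *block word* has *ticks* at times 1, …, n and ends at the last tick. Its other events occur at distinct noninteger times. Block j consists of the events in (j−1, j]. Its tick carries the label of a data letter. Its other events carry possibly empty sets that partition the argument positions of that letter.

A deterministic TA checks this format. To use only two letters, represent the ℓ-th event label by the simultaneous events 0^ℓ1. We treat such a group as one event.

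Give ticks the value +∞. Assign rational values to the other events f of block j+1 as follows.

- If there is an event exactly one unit before f, then f inherits its value.
- Otherwise let e be the last event of block j more than one unit before f. Give f a fresh value above that of e and below all larger values used in blocks 1, …, j. If there is no such e, choose a value below all values used in those blocks.

Fresh values in the same gap are chosen in increasing order. Values then increase strictly within each block. The *decoding* of the block word is the data word whose arguments are the values of the events that mark them.

For a finite value α used by block j or earlier, let r_j(α) be the first event of block j with value at least α. The construction gives:

> **(P)** The event r_{j+1}(α) is the first event at least one unit after r_j(α). It has value α exactly when r_j(α) has value α and the delay is exactly one.

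To see this, note that earlier events of block j+1 inherit a value below α or receive a fresh value below α. The remaining events have values at least that of r_j(α), with equality only by inheritance.

We use two further facts. The first is immediate, and the second follows from (P).

> **(E)** Two non-tick events have equal values exactly when they are joined by a sequence of events at successive distances one.
>
> **(O)** The order among values in the blocks after time j depends only on those blocks. It is unchanged if one increasing map is applied to the fractional parts in all of them.

**Lemma 5.** Given a register automaton, one can construct a TA accepting the block words whose decoding it accepts. If the register automaton is copying and unambiguous, the TA is unambiguous.

*Proof.* Assume the automaton is copying. After block j, represent a register holding α by a clock last reset at r_j(α), and a bit saying whether that event has value α. Keep the order of the registers in the location.

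By (P), this information can be updated deterministically during the next block. It tells us how every event in that block compares with every register. Also reset a spare clock at each event that marks an argument.

At the tick, the order of all registers and arguments is known. Choose an enabled transition and reassign the roles of the clocks accordingly. This is the only nondeterministic choice. ∎

## 3. Four languages of trees

Fix a deterministic Turing machine M, started on a blank tape in a nonhalting state. We construct recognisable languages A, B, C, D. Membership in C will refute membership in A, and membership in D will refute membership in B.

If M does not halt, every tree will have one of these two refutations. If M halts, there will be trees on which either kind of refutation requires arbitrarily many clocks.

### 3.1 Cells

Write configurations of M with the state attached to the scanned symbol. Consider strings

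\#c₀#c₁#⋯#c_ℓ#

in which c₀ is the initial configuration padded with blanks, c_ℓ is halting, and each c_i with i < ℓ is a configuration having a successor c′_i of the same length. We do not require c′_i = c_{i+1}.

Annotate each position of the prefix #c₀#⋯#c_{ℓ−1}# with the corresponding symbol of #c′₀#⋯#c′_{ℓ−1}#. The annotated strings form a regular language. Fix a finite automaton for it.

A *cell* consists of a transition of this automaton and four atoms x, x′, y, y′ with x < x′.

- It is *initial* if its transition leaves an initial state, and *final* if its transition enters a final state.
- A cell λ is a *successor* of κ if their transitions are consecutive, x(λ) = x′(κ), and y(λ) = y′(κ).
- Its *key* is (symbol, x, x′).
- If its symbol is annotated, it has the *request* (annotation, y, y′).

A *chain* is a sequence of successive cells from an initial cell to a final one. A cell is *answered* in a set of cells if it has no request, or its request is the key of a member. A chain is *perfect* if each cell is answered among the later cells.

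**Lemma 6.** A perfect chain exists if and only if M halts.

*Proof.* If M halts, pad its configurations to a common length n−1. Give position s the atoms (s, s+1, s+n, s+n+1).

Conversely, take a perfect chain. The atoms x increase strictly, so the request at position s has a unique answer j(s) > s. If s+1 also has a request, then

x_{j(s+1)} = y_{s+1} = y′_s = x′_{j(s)}.

Hence j(s+1) = j(s)+1. It follows that, for each i < ℓ, the factor #c′_i# occurs later than #c_i#. Following successors from c₀, we must reach c_ℓ. ∎

### 3.2 Trees

A *port* consists of a *phase* in {1, 2}, a cell, and an atom called its *token*. Every letter has an atom called its *depth*. It is either a *leaf*, which carries a bit and has no ports, or a *gate* of one of five kinds.

| Gate | Left port | Right port |
|---|---|---|
| opener | none | phase 1, initial cell |
| forward | phase 1, cell κ | phase 1, a successor of κ |
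| middle | phase 1, final cell | phase 2, final cell |
| backward | phase 2, a successor of κ | phase 2, cell κ |
| closer | phase 2, initial cell | none |

A *tree* is a nonempty word of such letters satisfying two conditions:

- adjacent letters have different depths;
- a letter has a left (right) port exactly when it has a deeper left (right) neighbour.

These conditions are local, so a deterministic copying automaton checks them.

A one-letter tree is a leaf. In a longer tree, the letters of least depth are gates. The maximal factors of deeper letters are again trees, called *children*.

If the tree begins with a child, imagine a *virtual opener* before it, whose right port has phase 1 and no other data. If it ends with a child, imagine a *virtual closer* after it, whose left port has phase 2 and no other data. Every non-leaf tree then has a unique decomposition

t = γ₀ t₁ γ₁ ⋯ t_m γ_m,

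where γ₀ is an opener, γ_m is a closer, and the other γ_i have two ports.

Call γ₀⋯γ_m the *spine*. *Slot* s is the place between γ_{s−1} and γ_s, and it contains the child t_s. A slot is *linked* if the two ports facing it are real and have the same phase and cell. We then speak of the phase and cell of the slot. A linked slot is *hot* if its two tokens are equal, and *cold* otherwise.

A *segment* is a nonempty factor of a spine. Its slots are those between two of its gates. It is linked if all these slots are linked. Along a linked segment the phase changes at most once, from 1 to 2 at a middle gate.

The *mirror* operation reverses a word, exchanges left and right ports, and exchanges the phases. It preserves trees.

Let J be a recognisable set of gate sequences that contains both one-letter sequences consisting of a virtual gate. For a bit β, define a set of trees [J, β] recursively.

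- A leaf belongs to it if its bit is β.
- Any other tree belongs to it if its spine can be cut into segments from J so that the child in every cut slot belongs to [J, β].

Children inside a segment are ignored.

**Lemma 7.** The set [J, β] is effectively recognisable.

*Proof.* The automaton checks that its input is a tree and splits it into pieces. Each piece is a leaf with bit β or a *jump*.

For a jump, it guesses and verifies the least depth d in the piece. It checks that the letters of depth d are gates and passes them to an automaton for J, which must accept. If the piece begins with a deeper letter, it passes a virtual opener first, and requires the letter before the piece, if any, to have depth below d. It treats the end of the piece symmetrically. Finitely many registers suffice.

Consider a non-leaf subtree t of least depth d. Its neighbours have depth below d, so the conditions on pieces inside t are the same as when t stands alone. A jump containing a letter of depth d must begin at such a letter or at the beginning of t, and similarly for its end. It therefore covers a segment of the spine and exactly the children inside that segment.

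Regard each virtual gate unused by a jump as a segment by itself. The remaining pieces then split exactly the children in the cut slots, independently of one another. Induction on t proves the claim. ∎

### 3.3 The languages

An *entry* is a segment that begins with an opener and does not contain a closer. Its phase and cell are those of the right port of its last gate. An *exit* is the mirror of an entry. Its phase and cell are those of the left port of its first gate. Cutting a spine at one slot gives an entry and an exit.

Define four sets of segments, each closed under mirroring.

**J_A** consists of the following linked entries and their mirrors:

- entries of phase 1 that have no slot or whose last slot is hot;
- entries of phase 2 in which the slot just before the middle gate is hot, and whose cell is answered among the cells of their phase-2 slots.

**J_B** consists of all single gates, and all complete spines whose slots are all cold.

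**J_C** consists of J_B, all *escapes*, and their mirrors. An escape begins with one or more cold phase-1 slots, the last of which ends at a middle gate. The cell of the first of these slots is not answered among the others. After that middle gate, the escape continues arbitrarily up to a closer.

**J_D** consists of the entries that have phase 1 or contain a slot that is not cold, and their mirrors.

These conditions are recognisable. Up to mirroring, an automaton need only remember the previous gate and one further cell. Put

A = [J_A, 1], B = [J_B, 0], C = [J_C, 0], D = [J_D, 1].

Then A ⊆ D and B ⊆ C. A cutting of a spine into segments from J_A, or from J_D, has exactly one cut.

**Lemma 8.** B ∩ D = ∅ and A ∩ C = ∅. In particular, A ∩ B = ∅.

*Proof.* First, an entirely cold spine has no cutting into segments from J_D, hence none from J_A. If the cut slot has phase 1, the exit fails the definition. If it has phase 2, the entry fails.

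We now use induction on trees. Leaves are immediate.

Suppose t ∈ B ∩ D, and let s be the cut for D. Then t_s ∈ D, so t_s ∉ B. Thus s lies inside a segment of the cutting for B. That segment is an entirely cold spine, a contradiction.

Suppose t ∈ A ∩ C, and let s be the cut for A. Likewise, s lies inside a segment from J_C. This is not an entirely cold spine, so by symmetry we may assume it is an escape. Let e, …, N be its initial cold phase-1 slots. Then s ≥ e, and there are three cases.

- If s = e, the exit for A has phase 1. It requires the cell of e to be answered among slots e+1, …, N, which it is not.
- If e < s ≤ N, the entry for A has phase 1 and requires slot s−1 to be hot. That slot is cold.
- If s > N, the entry for A is linked and contains the middle gate γ_N. It has phase 2 and requires slot N to be hot. That slot is cold. ∎

**Lemma 9.** If M does not halt, every tree belongs to C ∪ D.

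*Proof.* Leaves are immediate. Let t ∉ D, and assume all its children belong to C ∪ D. If they all belong to C, cut the spine into single gates to obtain t ∈ C.

Otherwise let s and s′ be the first and last slots whose children are outside C. These children belong to D. Since t ∉ D, at each of these slots the entry or the exit is outside J_D.

Suppose the entry at s is outside J_D. It has phase 2 and all its slots are cold. It therefore contains a middle gate γ_N with N < s, and the cells of slots 1, …, N form a chain. By Lemma 6, some slot e ≤ N has a cell not answered among slots e+1, …, N.

Thus γ_{e−1}⋯γ_m is an escape. Cut the preceding part of the spine into single gates. The children in the cut slots 1, …, e−1 belong to C, so t ∈ C. The case in which the exit at s′ is outside J_D is symmetric.

In the remaining case s < s′, and both the exit at s and the entry at s′ are outside J_D. All slots after s and all slots before s′ are then cold. The whole spine is cold, so t ∈ C. ∎

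### 3.4 Hard trees

Suppose M halts, and fix a perfect chain κ₁, …, κ_N. For integers a, b ≥ 0, not both zero, define a tree T(a,b).

The tree T(0,b) is a leaf with bit 0, and T(a,0) is a leaf with bit 1. For a, b ≥ 1, the spine has 2N linked slots.

- Slots 1, …, N have phase 1 and cells κ₁, …, κ_N.
- Slots N+1, …, 2N have phase 2 and cells κ_N, …, κ₁.
- Slot N+1 is hot and contains T(a,b−1).
- Every other slot is cold and contains T(a−1,b).

Depths increase with the level.

Let P be a set of slots taken from any levels. Its *height* is the largest number of its slots that contain a common leaf. A *P-variant* is obtained by changing tokens to make the slots outside P hot or cold at will.

**Lemma 10.** If P has height less than a, then T(a,b) has a P-variant in A. If P has height less than b, it has a P-variant in B.

*Proof.* Use induction on a+b. Leaves are immediate.

For B, if slot N+1 is outside P, make it cold. The spine then belongs to J_B. Otherwise P has height less than b−1 inside that slot's child, and less than b inside every other child. By induction all children have variants in B, and we cut the spine into single gates.

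For A, list the slots in the order

1, 2, …, N, 2N, 2N−1, …, N+1.

Let s be the first listed slot in P, or N+1 if there is none. Make all slots listed before s hot, and leave N+1 hot. Cutting at s gives two segments from J_A:

- If s ≤ N, slot N+1 is hot, and so is slot s−1 unless s = 1. The cell of s is answered among slots s+1, …, N.
- If s > N, slot N is hot, and so is slot s+1 unless s = 2N. The cell of s is answered among slots N+1, …, s−1.

If s = N+1, its child is T(a,b−1), inside which P has height less than a. Otherwise s ∈ P, and P has height less than a−1 inside the child T(a−1,b). In both cases induction gives a variant of the child in A. ∎

## 4. Proof of Theorem 3

The languages C and D may overlap, so Lemma 9 does not yet give a complementary pair. To obtain one, we adapt the *cheat sheets* of query complexity [1]. They are used in [6] to turn partial functions into total functions with unambiguous certificates.

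### 4.1 Construction

Fix copying automata 𝒜 and ℬ for A and B. A *document* consists of a header followed by sections 1, …, n.

- The header is a sequence of letters ⟨p,q⟩, each carrying two atoms.
- Section i consists of a marker carrying an atom p_i, followed by a tree t_i.
- Each tree letter may be preceded by a list of *advice* letters (q,τ). Here q is an atom, the *name*, and τ is a transition of 𝒜 or ℬ.

A deterministic copying automaton checks this format. Section i is *certified* if all of the following hold.

1. Some header letter has first component p_i. Let ⟨p_i,q⟩ be the last one.
2. Each letter of t_i, …, t_n has advice named q in its list. Select the first such advice.
3. The selected transitions form an accepting run of 𝒜 on t_i, and accepting runs of ℬ on each t_j with j > i.

Let U be the set of documents with a certified section. Since A ∩ B = ∅, at most one section is certified.

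A copying automaton recognises U. It chooses a header letter ⟨p,q⟩, verifies that it is the last with first component p, chooses a section marked p, and follows the advice named q. This automaton is unambiguous.

Let V contain all non-documents, and all documents satisfying one of these conditions:

- every t_j belongs to C;
- for some i, we have t_i ∈ D, all t_j with j > i belong to C, and section i is not certified.

The language V is recognisable. Once an automaton has guessed p_i at the start and chosen section i, it can decide deterministically whether that section is certified.

The languages U and V are disjoint. Suppose section k is certified. Then t_k ∈ A, so t_k ∉ C. This excludes the first condition for V, and the second with i < k. For i > k we have t_i ∈ B, hence t_i ∉ D. The choice i = k is excluded by definition.

If M does not halt, U and V cover all data words. Take a document outside U. Either all its trees belong to C, or the last tree outside C belongs to D by Lemma 9. In both cases the document is in V.

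Apply Lemma 5 to U and V, and add all non-block words to the second language. This gives 𝒰_M and 𝒱_M, and proves parts 1 and 2.

### 4.2 The lower bound

Suppose M halts. Fix integers K, h ≥ 1. Call a TA *small* if it has at most K clocks and all its constants are multiples of 1/h. Silent transitions are allowed.

**Proposition 11.** There is a timed word W ∉ L(𝒰_M) such that every small TA accepting W also accepts a word of L(𝒰_M) and a word of L(𝒱_M).

This implies part 3. If a separator and its complement were both recognised, choose K and h so that both automata are small. One of them accepts W, a contradiction. An automaton for the complement of L(𝒰_M) would likewise accept W and hence a word of L(𝒰_M).

*Proof.* **The word.** Take n = K+1 sections with distinct markers p₁, …, p_n. Each contains a copy of T(K+1,K+1). The header is ⟨p₁,q₁⟩⋯⟨p_n,q_n⟩.

Let ρ range over the finitely many maps from the tree positions of all sections to transitions of 𝒜 and ℬ. Before each tree position z, list the advice (q_{i,ρ}, ρ(z)) for every i and ρ. Choose all q_i and q_{i,ρ} distinct. No advice is named q_i, so no section is certified.

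Choose all atoms in (0, 1/h). Arrange pairwise disjoint open subintervals, called *zones*, as follows.

- Each slot σ, at every level of every section, has a zone Z_σ containing its tokens and no other atoms.
- Each section i has a zone Z_i containing q_i and the q_{i,ρ}, and no other atoms.

Depths, cell atoms and markers lie outside all zones.

Let W be the block word in which block j has an event at time j−1+α for every atom α of the document, with the arguments of the j-th letter marked. It decodes to our document, so W ∉ L(𝒰_M).

**Retiming a run.** Fix an accepting run of a small TA on W. A zone Z is *watched* at an integer time j if, after all transitions at times at most j, some clock was last reset at a time in Z + (1/h)ℤ. At most K zones are watched at any one time.

Suppose Z is not watched at j. Take an increasing bijection of Z. Extend it to an increasing bijection π of ℝ that commutes with translation by 1/h and is the identity outside Z + (1/h)ℤ. Apply π to the times of all events and transitions after j.

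The result is again an accepting run. Consider a guard tested at a time t > j on a clock last reset at time s. If s > j, both times are moved by π. If s ≤ j, then π(s) = s because Z is not watched. In either case the new clock value is π(t)−π(s). It compares with every multiple of 1/h exactly as t−s does.

This operation does not affect when other zones are watched. We may therefore perform it once for each of several zones.

By (E), two events that lie in Z modulo 1, on opposite sides of j, now have equal values exactly when their new fractional parts agree. Events outside the zones still repeat exactly in every block, so the order of their values is unchanged.

**Changing the trees.** Put a slot σ in P if Z_σ is watched at every integer time from the end of its left gate's block to the start of its right gate's block. At the end of a leaf's block, the zones of all slots of P containing that leaf are watched. Hence P has height at most K.

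For σ ∉ P, retime Z_σ at a time in that range when it is not watched. We can move the second token onto the first or away from it. This makes σ hot or cold at will, without affecting other slots. Thus any choice of P-variants of the trees is realised by an accepted word.

By Lemma 10, we can put every tree in B. Since B ⊆ C, the resulting accepted word belongs to L(𝒱_M).

**Reaching U.** Start again from W. Some zone Z_i is not watched at the end of the header, since there are K+1 such zones. Use Lemma 10 to put t_i in A and all later trees in B. Choose ρ describing accepting runs of 𝒜 and ℬ on these decoded trees.

Now retime Z_i at the end of the header, moving q_{i,ρ} onto q_i. By (O), the order of all values in the sections is unchanged, so ρ still describes accepting runs. The header letter for p_i now names exactly the advice for (i,ρ). Section i is certified, and the accepted word belongs to L(𝒰_M). ∎

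This completes the proofs of Theorems 3 and 1.

## 5. Proof of Theorem 2

Rescale time so that all constants are integers at most c. Represent clock values above c by ∞.

A *warp* is an increasing bijection π of ℝ with π(0) = 0 and π(t+1) = π(t)+1. It acts on configurations through their finite clock values. For a timed word v, let v^π replace each timestamp t by −π(−t). For every integer n and comparison ∼,

a+t ∼ n if and only if π(a) − π(−t) ∼ n.

Taking a to be an initial clock value, or minus a reset time, gives:

> **(W)** Runs from a configuration z on v correspond to runs from πz on v^π, with the same transitions.

This holds for TA and for 1-ATA. The map v ↦ v^π is a length-preserving bijection.

### 5.1 Every language in Δ belongs to 𝒲

Let 𝒜 and ℬ now be TA for L and its complement, each with at most k clocks. We run the subset construction on both. Complementarity will give a linear identity that lets us discard clock values.

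Allow clock values a⁺ and a⁻ in addition to a. Guards treat them as lying infinitesimally above and below their *real part* a. A delay adds to the real part and keeps the sign.

A *snapshot* is a finite set X of such configurations of 𝒜 and ℬ with the following property: every timed word is accepted from an 𝒜-configuration in X or from a ℬ-configuration in X, but not both. Put f_X(v) = 1 in the first case and 0 in the second.

The initial configurations form a snapshot. The set of all successors of a snapshot under a delay and a letter is a snapshot. By (W), so is the image of a snapshot under a warp.

A finite set R ⊆ [0,c] *anchors* X if its elements have distinct fractional parts and every finite value in X has its real part in R+ℕ. Put d = k²+1.

**Lemma 12.** Suppose R anchors a snapshot X and |R| = 2d+1. For each nonempty S ⊆ {1, …, d} there is a snapshot X_S, anchored by a proper subset of R, such that

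$$f_X=\sum_{S\ne\varnothing}(-1)^{|S|+1}f_{X_S}.$$

*Proof.* Sort R by fractional part, omit the first element, and divide the rest into d adjacent pairs. None of these elements is an integer. Write the i-th pair as r_i, r′_i, where r_i < r′_i as real numbers. Let α_i and α′_i be their fractional parts.

To obtain X_S, do the following for every i ∈ S. Replace each value with real part n+α′_i by (n+α_i)⁺ if α′_i > α_i, and by (n+α_i)⁻ otherwise. Here n ≥ ⌊r′_i⌋ ≥ ⌊r_i⌋, so the new real part lies in r_i+ℕ. Thus R ∖ {r′_i : i ∈ S} anchors X_S. Put X_∅ = X.

Fix a word v. Since the pairs are adjacent, a warp π can move each α′_i with i ∈ S arbitrarily close to α_i while fixing the other fractional parts of R. Once they are close enough, corresponding configurations of πX and X_S pass the same guards along v. Since πX is a snapshot and v was arbitrary, X_S is a snapshot.

For fixed v, consider the Boolean function g(S) = f_{X_S}(v) of d variables. The image in X_S of a configuration of X depends on at most k variables. Taking the disjunction over 𝒜-configurations shows that g has a DNF with terms of size at most k. The ℬ-configurations give such a DNF for 1−g.

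A classical argument (see [8]) now gives a decision tree for g of depth at most k². Every term of the first DNF contradicts every term of the second. Querying the variables of one surviving term of the first therefore shortens or kills every term of the second. After at most k rounds, g is determined.

Since d > k², each leaf of this decision tree leaves a variable unqueried. Its contribution to ∑_S (−1)^{|S|} g(S) is therefore zero. The whole sum vanishes, which is the required identity. ∎

Construct a weighted TA whose configurations represent pairs (R,X), where R anchors the snapshot X and |R| ≤ 2d. Start with R = {0}, the initial snapshot, and weight 1. On a delay δ and a letter, proceed as follows.

1. Replace X by its set of successors.
2. Replace R by (R+δ) ∩ [0,c], remove any integer element, and insert 0.
3. If |R| = 2d+1, branch to the X_S of Lemma 12 and their anchors, with weights (−1)^{|S|+1}. Otherwise use weight 1.

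Clocks hold the elements of R. The location stores their region and a description of X. Each value is described as ∞, or as a clock plus an integer at most c, possibly with a sign. There are finitely many such descriptions.

All three steps depend only on this description and the region after the delay. That region is determined by the stored region and comparisons of clocks with integers. We have therefore defined a weighted TA.

Declare (R,X) accepting when f_X is 1 on the empty word. By induction on u, the weighted sum of f_X(v) over all runs on u equals the characteristic function of L on u followed by v. Taking v empty proves L ∈ 𝒲.

The inclusion is strict: for a halting M, the unambiguous language L(𝒰_M) lies in 𝒲 ∖ Δ. This proves part 1.

### 5.2 Decidability

**Proposition 13.** Given a 1-ATA and a weighted TA computing f, one can decide whether f vanishes on the language of the 1-ATA.

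Zeroness alone is known to be decidable for the related weighted register automata [7]. To include alternation, we combine the well-quasi-order method of [17, 18] with elimination of leading terms, in the style of equivariant Gröbner bases [12].

*Proof.* We use the standard semantics of 1-ATA. A configuration Γ is a finite set of pairs (location, clock value). Its language L(Γ) is the intersection of the languages of its members. For each delay and letter, Γ has finitely many computable successors. It accepts a nonempty word exactly when one of its successors under the first event accepts the rest.

A *task* is a pair (Γ,x), where x is a finite rational linear combination of configurations of the weighted TA. Let x(v) be the corresponding combination of their values on v. The task is *n-null* if x(v) = 0 for all v ∈ L(Γ) of length at most n. It is *null* if it is n-null for every n. We must decide whether the initial task is null.

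A successor of a task, under a delay and a letter, consists of a successor of Γ and the weighted sum of the successors of x. A task is (n+1)-null exactly when it is 0-null and all its successors are n-null. By (W), warps preserve n-nullity.

Up to warps, a task has finitely many successors. Indeed, only the positions of its delayed clock values relative to 0, …, c matter. We can compute representatives using rational delays.

Order configurations of the weighted TA lexicographically, first by location and then by clock values. Warps preserve this order. For x ≠ 0, let lead(x) be the greatest configuration with nonzero coefficient. Let F(Γ,x) consist of 0 and all fractional parts occurring in the task.

For nonzero x and x′, write (Γ′,x′) ⊑ (Γ,x) if some warp π satisfies

πF(Γ′,x′) ⊆ F(Γ,x), πΓ′ ⊆ Γ, and π lead(x′) = lead(x).

This relation is decidable. It is also a well-quasi-order. To see this, list the nonzero elements of F in increasing order. Label each by the locations and integer parts in Γ, and the clocks of lead(x), that have this fractional part. Separately record the members of Γ with integer or infinite values, the location of lead(x), and the integer parts and integrality of its clock values. The labels and these records range over finite sets. Equality of records together with a subword embedding gives ⊑, so Higman's lemma applies.

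If (Γ′,x′) ⊑ (Γ,x) via π, we can *reduce* the latter task by subtracting from x the multiple of πx′ that cancels lead(x). Repeated reduction terminates: the leading configuration decreases, F never grows, and only finitely many configurations have their fractional parts in F.

If (Γ′,x′) is n-null, then so is (Γ,πx′), because L(Γ) ⊆ L(πΓ′). Reduction by an n-null task therefore preserves n-nullity in both directions.

The algorithm keeps a list G, initially empty, and a queue containing the initial task. It removes a task from the queue and reduces it by members of G as long as possible. If its vector becomes zero, the task is discarded. Otherwise the reduced task is appended to G, and representatives of its successors are queued.

No member of G is ⊑ a later member. Hence G remains finite and the algorithm terminates. It answers yes exactly when every member of G is 0-null, which is directly testable.

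If the initial task is null, then every generated task is null, so the answer is yes. Conversely, suppose all members of G are 0-null. If they are all n-null, then every queued task is n-null, since it reduces to zero or to a member of G. All successors of members of G are then n-null, so all members of G are (n+1)-null. By induction they are null, and so is the initial task. ∎

Functions computed by weighted TA include the constants. They are effectively closed under sums, differences and products, by disjoint union and synchronous product. Applying Proposition 13 to f²−f and a 1-ATA accepting every word proves part 2.

For part 3, the operations 1−f and fg show that 𝒲 is effectively Boolean-closed. So are the 1-ATA languages [17, 18]. Every Boolean combination is therefore a finite union of sets L ∩ {w : f(w) = 1}, with L given by a 1-ATA and f taking values in {0,1}.

Such a set is empty exactly when f vanishes on L. It is disjoint from the language of a TA exactly when fg vanishes on L, where g counts that automaton's accepting runs. Proposition 13 decides both questions, and complementation gives the inclusion problems. This completes the proof of Theorem 2. ∎

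## 6. Consequences and scope

**Infinite words.** Theorem 1 also holds for timed Büchi automata, with one extra letter as an end marker. Apply 𝒰_M and 𝒱_M to the prefix before the first marker, and let the second automaton also accept words without a marker. In Proposition 11, extend W by a marker at every later integer time. The proof is unchanged. Theorem 2 is asserted only for finite words.

**Ordered data.** For a halting M, the data language U is recognised by an unambiguous register automaton over (ℚ,<). By Lemma 5 and Theorem 3, its complement is recognised by no register automaton, even with guessing. This refutes the ordered-data analogue of the complementation property proposed by Colcombet [9]. Our argument uses the order. It does not settle his conjectures for data with equality only; see [20] for their recent status.

**One-clock alternation.** Theorem 2 places 1-ATA inside a strictly larger decidable Boolean-closed class. We do not address the question in [15] of a classical logic defining exactly the 1-ATA languages.

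**Weighted representations.** A related implication for data with equality, from two-party protocols to weighted register automata, appears in [21]. Theorem 2(1) starts instead from an arbitrary complementary pair of nondeterministic timed automata.

## References

1. S. Aaronson, S. Ben-David, R. Kothari. Separations in query complexity using cheat sheets. STOC 2016.
2. R. Alur, D. Dill. A theory of timed automata. *Theoretical Computer Science* 126, 1994.
3. R. Alur, T. Feder, T. Henzinger. The benefits of relaxing punctuality. *Journal of the ACM* 43, 1996.
4. R. Alur, L. Fix, T. Henzinger. Event-clock automata: a determinizable class of timed automata. *Theoretical Computer Science* 211, 1999.
5. R. Alur, T. Henzinger. Back to the future: towards a theory of timed regular languages. FOCS 1992.
6. K. Balodis, S. Ben-David, M. Göös, S. Jain, R. Kothari. Unambiguous DNFs and Alon–Saks–Seymour. FOCS 2021.
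7. M. Bojańczyk, J. Fijalkow, B. Klin, J. Moerman. Orbit-finite-dimensional vector spaces and weighted register automata. *TheoretiCS*, 2024.
8. H. Buhrman, R. de Wolf. Complexity measures and decision tree complexity: a survey. *Theoretical Computer Science* 288, 2002.
9. T. Colcombet. Unambiguity in automata theory. DCFS 2015.
10. D. Figueira, P. Hofman, S. Lasota. Relating timed and register automata. arXiv:1011.6432.
11. O. Finkel. Undecidable problems about timed automata. FORMATS 2006; arXiv:0712.1363.
12. A. Ghosh, S. Lasota. Equivariant ideals of polynomials. LICS 2024.
13. T. Henzinger, J.-F. Raskin, P.-Y. Schobbens. The regular real-time languages. ICALP 1998.
14. B. Klin, S. Lasota, S. Toruńczyk. Nondeterministic and co-nondeterministic implies deterministic, for data languages. FoSSaCS 2021.
15. S. Krishna, K. Madnani, P. Pandya. Büchi-Kamp theorems for 1-clock ATA. arXiv:1802.02514.
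16. S. Krishna, K. Madnani, M. Mazo Jr., P. Pandya. Logics meet 2-way 1-clock alternating timed automata. arXiv:2107.12986.
17. S. Lasota, I. Walukiewicz. Alternating timed automata. *ACM Transactions on Computational Logic* 9, 2008.
18. J. Ouaknine, J. Worrell. On the decidability and complexity of Metric Temporal Logic over finite words. *Logical Methods in Computer Science* 3, 2007.
19. T. Wilke. Specifying timed state sequences in powerful decidable logics and timed automata. FTRTFT 1994.
20. R. Piórkowski. Scoped MSO, register automata, and expressions: equivalence over data words. arXiv:2602.13120.
21. O. Yaghoubi, M. Bojańczyk, A. Lopez, R. Stefański. Regularity as seen by Alice and Bob. arXiv:2607.13782.
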